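\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mult}{\operatorname{mult}}
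\newcommand{\codim}{\operatorname{codim}}
\newcommand{\floor}{\operatorname{floor}}

\begin{document}

\title[Cross-ratio floor diagrams in arbitrary dimension]{Counting tropical rational curves with cross-ratio constraints in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumerative geometry, tropical geometry, cross-ratios, floor diagrams}
\subjclass[2020]{14N10, 14T90}

\begin{abstract}
Goldner showed that rational space curves satisfying point and cross-ratio conditions are counted by cross-ratio floor diagrams, and left open whether such diagrams exist in higher dimension. We construct them in every dimension $m$. The multiplicity of a diagram is a product of edge weights and of curve counts in dimension $m-1$, which are again computed by floor diagrams.

The formula holds for every degree that projects to the degree of a curve in a product of projective spaces, and one end of each projected direction may occur in the cross-ratios. Both hypotheses are sharp: we give counterexamples for every other set of projected directions, and for two ends of the same projected direction. The main tool is an operation on tropical curves that we call \emph{truncation}.
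\end{abstract}

\maketitle

\section*{Introduction}

Four distinct points of $\PP^1$ have a single projective invariant, their \emph{cross-ratio}. Prescribing the cross-ratio of four marked points imposes one condition on a rational stable map. Combining such conditions with point conditions leads to the following problem.

\begin{enumerate}[label=(1)]
\item\label{Q1} \fbox{\parbox{13.5cm}{Count the rational curves of degree $d$ in $\PP^m_{\mathbb C}$ that pass through general points and have general prescribed cross-ratios.}}
\end{enumerate}

By Tyomkin's correspondence theorem \cite{Ty}, this is a special case of a tropical problem, in which a cross-ratio prescribes the length of a path in a tree.

\begin{enumerate}[label=(2)]
\item\label{Q2} \fbox{\parbox{13.5cm}{Count, with multiplicities, the rational tropical curves of a given degree in $\RR^m$ subject to general point, tangency and cross-ratio conditions.}}
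\end{enumerate}

Goldner solved \ref{Q1}, and the corresponding cases of \ref{Q2}, for $m=2$ in \cite{Go1,Go2} and for $m=3$ in \cite{Go3}. His solution for $m=3$ uses floor diagrams. If the points lie far apart on an almost vertical line, the curves break into \emph{floors} joined by vertical \emph{elevators}, and a floor diagram is the graph that records this decomposition.

Floor diagrams are due to Brugall\'e and Mikhalkin. In \cite{BM1} they announced a formula for rational curves in $\PP^m$ meeting linear spaces, with multiplicities defined by induction on $m$. In \cite{BM2} they treated the toric surfaces of $h$-transverse polygons. Torchiani \cite{To} proved a recursion for rational tropical curves in $\RR^m$. These counts do not involve cross-ratio conditions. Whether cross-ratio floor diagrams exist for $m>3$ is stated as an open problem in \cite{Go3}. The obstacle named there is the behaviour of multiplicities when elevators are cut.

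Our main result, Theorem \ref{thm:main}, solves this problem. It expresses the numbers in \ref{Q2} as
\[
\sum_{\F}\ \prod_{e\text{ edge of }\F}\omega(e)\prod_{v\text{ vertex of }\F}\mult(v),
\]
where $\F$ runs over an explicit finite set of weighted trees and $\mult(v)$ is a count of curves in $\RR^{m-1}$. It extends \cite[Theorem 5.1]{Go3} in four ways.
\begin{itemize}
\item[(a)] The dimension is arbitrary, and so are the codimensions of the tangency conditions.
\item[(b)] The non-vertical ends only have to project to the ray generators of a product of projective spaces. Their last coordinates are arbitrary.
\item[(c)] Non-vertical ends may occur in the cross-ratios, provided that those which occur have pairwise different projections.
\item[(d)] For a class of degrees and cross-ratios that contains those of \cite{Go3}, the points may be replaced by linear spaces of any dimension.
\end{itemize}
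Because of (d), the formula applies to its own vertex multiplicities. This gives an answer to \ref{Q1} for all $m$ that involves no subtraction (Corollaries \ref{cor:iterate} and \ref{cor:alg}).

One would like to remove the restrictions in (b) and (c) altogether. Theorem \ref{thm:sharp} shows that this is impossible. For every other set of projected directions, and also when two ends of equal projection occur in the cross-ratios, there is a count with only two point conditions that no formula of the above shape computes. In the presence of cross-ratios, this makes precise the remark in \cite{BM1} that floor diagrams extend to some toric varieties but not to all.

The proof of the main theorem rests on \emph{truncation}. This operation pushes the vertices of a curve into a box while preserving its degree, its cross-ratios and the conditions that it meets. It yields the floor decomposition, and it shows that the cycle which a floor passes along an elevator has a standard recession fan. We can then cut elevators by a K\"unneth formula, as in Rau's work on the tropical WDVV equations \cite{Ra}; the algebraic model for this step is Li's degeneration formula \cite{Li}. Multiplicities of single curves split only into sums with signs \cite{Go3,MR}, and we never need to split them.

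\subsection*{Future research}
The counterexamples of Section \ref{sec:sharp} contain long edges that are not vertical. It would be interesting to find a manageable class of diagrams that records such edges.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up the enumerative problems, and Section \ref{sec:trunc} introduces truncation. In Section \ref{sec:floor} we decompose curves into floors and cut their elevators. Cross-ratio floor diagrams are defined in Section \ref{sec:diagrams}, and the main theorem is proved in Section \ref{sec:main}. Section \ref{sec:sharp} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We put $[n]=\{1,\dots,n\}$, $\NN=\ZZ_{\ge0}$ and $m=r+1$. Points of $\RR^m=\RR^r\times\RR$ are written $(y,z)$. We call $z$ the \emph{height} and put $\pi(y,z)=y$. Nonzero vectors in the kernel of $\pi$ are \emph{vertical}.
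\end{notation}

\subsection{Tropical intersection theory}
We use the intersection theory of \cite{AR}, including the projection formula, and the following facts.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Intersection products are local and are supported on the set-theoretic intersection. Where facets meet transversally, the weight is the product of their weights and a lattice index. In dimension zero this index is the absolute value of the determinant of the local equations \cite[Section 1]{Ra}.
\item\label{I2} The degree of a zero-dimensional intersection product does not change if a cycle in a vector space is translated or replaced by its recession fan \cite{AHR}.
\item\label{I3} The degree of the divisor of a rational function on a one-dimensional cycle is the weighted sum of its eventual slopes on the unbounded edges. Indeed, the contributions of the bounded edges cancel.
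\end{enumerate}

\subsection{Tropical moduli spaces and conditions}

\begin{definition}[Degrees and curves]
A \emph{degree} in $\RR^m$ is a family $\Delta=(\Delta_a)_{a\in E}$ of at least three vectors of $\ZZ^m$ with sum zero. A \emph{curve} of degree $\Delta$ is a rational tropical stable map $C=(\Gamma,h)$ whose ends are labelled by $E$, the end $a$ having direction $\Delta_a$. Edges and ends of direction zero are \emph{contracted}.

These curves form a tropical fan $\M(\Delta)\cong\M_{0,E}\times\RR^m$ of dimension $\#E-3+m$ with all weights one \cite{GKM}. Its cones correspond to combinatorial types. The position of one vertex and the lengths of the bounded edges are lattice coordinates on each cone.
\end{definition}

\begin{definition}[Cross-ratios]
A \emph{cross-ratio} $\lambda=(\beta_1\beta_2|\beta_3\beta_4)$ has four distinct \emph{entries} $\beta_i\in E$. Following \cite{Mi}, let $\CR_\lambda(C)$ be the signed length of the common part of the oriented paths from $\beta_1$ to $\beta_3$ and from $\beta_2$ to $\beta_4$. This is an integer linear function on $\M(\Delta)$. An edge of a tree \emph{splits} $\lambda$ if there are two entries on each side of it. If $\CR_\lambda(C)\ne0$, the edges that split $\lambda$ have total length $|\CR_\lambda(C)|$.
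\end{definition}

The position of a contracted end $a$ is denoted by $\ev_a$. If $a$ is contracted or vertical, the projection of its position is denoted by $\partial\ev_a$.

\begin{definition}[Problems]
A \emph{problem} $P$ consists of a degree and of finitely many conditions of the forms
\[
\ev_a(C)\in Z_a+b_a,\qquad \partial\ev_a(C)\in Z_a+b_a,\qquad \CR_\lambda(C)=b_\lambda,
\]
where the $Z_a$ are fan cycles with positive weights. Conditions of the second form are \emph{tangency conditions}. The vector $b=(b_a,b_\lambda)$ is the \emph{position} of the conditions, and a curve satisfying all of them is a \emph{solution}. The \emph{cycle of $P$} is the product of the pull-backs of the conditions to $\M(\Delta)$, and $\dim P$ is its expected dimension. We let $N(P)$ be its degree if $\dim P=0$, and put $N(P)=0$ otherwise.
\end{definition}

By \ref{I2}, $N(P)$ does not depend on $b$. The value $b_\lambda=0$ gives the degenerated cross-ratios of \cite{Go1,Go3}, so our numbers agree with the ones considered there.

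Write all conditions together as $F(C)\in Z+b$. Here $F\colon\M(\Delta)\to V$ is linear, and $Z$ is the product of the $Z_a$ and of one point for each cross-ratio. The linear span of a cone $\sigma$ is denoted by $V_\sigma$.

\begin{lemma}[General position]\label{lem:general}
The following holds for all $b$ outside a finite union of proper subspaces of $V$. Let $\sigma$ and $\tau$ be cones of $\M(\Delta)$ and $Z$. If $\sigma\cap F^{-1}(\tau+b)$ is nonempty, then $V_\sigma\to V/V_\tau$ is surjective, and
\[
\dim\bigl(\sigma\cap F^{-1}(\tau+b)\bigr)\le\dim P-\codim\sigma-\codim\tau,
\]
where the codimensions are taken in $\M(\Delta)$ and in $Z$.
\end{lemma}

\begin{proof}
If the set is nonempty, then $b\in F(V_\sigma)+V_\tau$. Exclude those of these subspaces that are proper. The set then lies in an affine space of dimension $\dim\sigma+\dim\tau-\dim V$.
\end{proof}

From now on all $b_\lambda$ are nonzero, and $b$ is general for the given problem and for the finitely many auxiliary problems derived from it. If $\dim P=0$, there are then finitely many solutions. They are trivalent, they meet the conditions in the interiors of facets, and their multiplicities are the positive numbers given by \ref{I1}.

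\begin{definition}[Free edges]
A bounded edge of a solution is \emph{free} if it is contracted and splits none of the given cross-ratios.
\end{definition}

No condition depends on the length of a free edge. Shrinking $j$ free edges to length zero therefore gives a solution in a cone of codimension at least $j$, and it does not move any vertex.

\subsection{Standard and admissible problems}

\begin{definition}[Multiprojective sets]
A set $R\subset\ZZ^r$ is \emph{multiprojective} if it is the set of primitive ray generators of a fan $\Sigma$ of a product $\PP^{r_1}\times\dots\times\PP^{r_s}$. Thus, in suitable coordinates, $\ZZ^r=\bigoplus_j\ZZ^{r_j}$ and $R=\bigsqcup_jR_j$ with
\[
R_j=\{-e_1,\dots,-e_{r_j},\,e_1+\dots+e_{r_j}\}\subset\ZZ^{r_j}.
\]
We put $\br=(r_1,\dots,r_s)$ and allow $r=s=0$.
\end{definition}

Such a set $R$ is fixed until the end of Section \ref{sec:main}. Every $y\in\RR^r$ has a unique expression
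\[
y=\sum_{u\in R}\delta_u(y)\,u
\]
in which all coefficients are nonnegative and at least one coefficient in each $R_j$ is zero. If $y=\sum a_uu$ is any expression and $u\in R_j$, then
\begin{equation}\label{eq:delta}
\delta_u(y)=\max_{u'\in R_j}(a_u-a_{u'}).
\end{equation}
So $\delta_u$ is convex, and its divisor $H_j$ depends only on $j$. For $c\in\NN^s$ the cycle $H^c=\prod_jH_j^{c_j}$ has all weights one. It consists of the points where, for each $j$, at least $c_j+1$ of the $\delta_u$ with $u\in R_j$ vanish.

By \cite{FS} and \cite[Section 1.4]{Ra}, the Minkowski weights on $\Sigma$ form the Chow ring of $\prod_j\PP^{r_j}$. Hence the $H^c$ with $0\le c\le\br$ are a basis of them, and the $H^{\br-c}$ are the dual basis. A \emph{standard cycle} is a nonnegative integer combination of cycles $H^c$ of one dimension. The standard cycle $H^0=\RR^r$ imposes no condition, and $H^{\br}$ is a point.

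\begin{definition}[Standard problems]
A problem in $\RR^r$ is \emph{standard} if
\begin{itemize}
\item all ends have directions in $R\cup\{0\}$,
\item apart from the cross-ratios, it consists of one condition $\ev_a\in\gamma_a+b_a$ for each contracted end $a$, where $\gamma_a$ is a standard cycle, and
\item the non-contracted ends that are entries of cross-ratios have pairwise different directions.
\end{itemize}
The ends in the last item are called \emph{special}.
\end{definition}

Let $\phi=\sum_u\phi(u)\delta_u$ with $\phi(u)\in\NN$, and let $D$ be its divisor, which is a standard cycle. For a standard cycle $\gamma$ put
\[
\hat\gamma=\max(z,\phi(y))\cdot(\gamma\times\RR).
\]
This cycle in $\RR^m$ has two parts. Its \emph{graph part} is the graph of $\phi$ over $\gamma$, with the weights of $\gamma$. Its \emph{walls} consist of the points $(y,z)$ with $y\in D\gamma$ and $z\le\phi(y)$, with the weights of $D\gamma$. If $\gamma$ is a point, then so is $\hat\gamma$.

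\begin{definition}[Admissible problems]\label{def:admissible}
Consider a degree in $\RR^m$ with $\Delta_a=(u_a,w_a)$ and $u_a\in R\cup\{0\}$. The ends with $u_a=0$ are called \emph{marks}. Suppose that $[n]\subset E$ is a nonempty set of contracted ends and that a standard cycle $\gamma_a$ is given for each mark. We impose
\begin{itemize}
\item the cycle $\hat\gamma_i$ on $\ev_i$ for $i\in[n]$,
\item the cycle $\gamma_a$ on $\partial\ev_a$ for every other mark $a$, and
\item cross-ratios such that the entries which are not marks, again called \emph{special ends}, have pairwise different projections $u_a$.
\end{itemize}
This problem is \emph{admissible} if one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} All $\gamma_i$ with $i\in[n]$ are points.
\item\label{B} There are no special ends, and $w_a=\phi(u_a)$ whenever $u_a\ne0$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:Pm}
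Let $s=1$ and $\phi=\max(0,y_1,\dots,y_r)$, so that $D=H_1=:H$. Then $\widehat{H^{c-1}}$ is the standard tropical linear space of codimension $c$ in $\RR^m$, the locus where $\max(0,y_1,\dots,y_r,z)$ is attained at least $c+1$ times.

The degree $\Delta^m_d(\alpha,\beta)$ of \cite{Go3} has $d$ ends in each of the directions $-e_1,\dots,-e_r,(1,\dots,1)$, together with vertical ends whose weights are listed in $\alpha$ and $\beta$. It satisfies $w_a=\phi(u_a)$ for $u_a\neq0$. The problems of \cite[Theorem 5.1]{Go3} have $m=3$ and satisfy both \ref{A} and \ref{B}.
\end{example}

\subsection{The correspondence theorem}
Let $\Delta^m_d$ consist of $d$ ends in each of the directions $-e_1,\dots,-e_m,(1,\dots,1)$. We need the following special case of \cite[Theorem 5.1]{Ty}.

\begin{theorem}[Tyomkin]\label{thm:tyomkin}
Let $P$ consist of the degree $\Delta^m_d$ with $n$ additional contracted ends, a point condition for each of them, and cross-ratios with entries in $[n]$. Suppose $\dim P=0$. Then $N(P)$ is the number of maps $(\PP^1,x_1,\dots,x_n)\to\PP^m_{\mathbb C}$ of degree $d$, with labelled preimages of the coordinate hyperplanes, that send the $x_i$ to general points and give the cross-ratios general values. Maps are counted up to isomorphism.
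\end{theorem}

\section{Truncation}\label{sec:trunc}

\begin{construction}[Truncation]\label{con:trunc}
Let $C=(\Gamma,h)$ be a curve in $\RR^r$ whose ends have directions in $R\cup\{0\}$. Let $K=(K_u)_{u\in R}$ with $0<K_u\le\infty$, and put
\[
\tr_K(y)=\sum_{u\in R}\min(\delta_u(y),K_u)\,u,\qquad g_u=\max(\delta_u\circ h-K_u,\,0).
\]
Then $\delta_u\circ\tr_K=\min(\delta_u,K_u)$ and $\tr_K\circ h=h-\sum_ug_u\,u$.

For $x\in\Gamma$ let $o_u(x)$ be the sum of the outgoing slopes of $g_u$ at $x$. This integer is zero for all but finitely many $x$. It is nonnegative, because $g_u$ is a convex function composed with a balanced map. The outgoing directions of $\tr_K\circ h$ at $x$ add up to $-\sum_uo_u(x)\,u$. We therefore obtain a balanced curve from $(\Gamma,\tr_K\circ h)$ by attaching $o_u(x)$ new ends of direction $u$ at each point $x$.

Suppose $K_u<\infty$. The eventual slope of $g_u$ on an end of direction $u'$ is $\delta_u(u')$, which is $1$ for $u'=u$ and $0$ otherwise. So the old ends of direction $u$ are now eventually contracted. We regard them as contracted ends and call them \emph{ghosts}. The number $\sum_xo_u(x)$ of new ends of direction $u$ is the sum of the eventual slopes of $g_u$, so it equals the number of these ghosts.

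Pass the labels of the ghosts to new ends of the appropriate direction, forget the ghosts, and stabilize. The result is a curve $C^K$ of the same degree as $C$, called a \emph{truncation} of $C$. We may also keep some of the ghosts as additional contracted ends.
\end{construction}

\begin{lemma}\label{lem:trunc}
Truncation has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All vertices of $C^K$ satisfy $\delta_u\le K_u$ for all $u$. The subtree of $\Gamma$ spanned by the ends that are not forgotten is contained isometrically in $C^K$, and is mapped by $\tr_K\circ h$.
\item A vertex of $C$ with $\delta_u<K_u$ for all $u$ remains a vertex. If the ghosts are forgotten and the labels are passed on suitably, the ends adjacent to it remain adjacent to it.
\item If $\gamma$ is a standard cycle and $K_u>\delta_u(b)$ for all $u$, then $\tr_K$ maps the support of $\gamma+b$ into itself.
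\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by construction.

In (b), all $g_u$ vanish near the vertex. The count of new ends in Construction \ref{con:trunc} therefore applies to each branch at the vertex separately. Hence every branch has the same directions of ends before and after truncation.

For (c), it follows from \eqref{eq:delta} that $\delta_u(y-b)=0$ if and only if $u$ minimizes $\delta_u(y)-\delta_u(b)$ within its set $R_j$. This minimum is at most zero. Replacing $y$ by $\tr_K(y)$ only changes differences that are positive both before and after. So the set of $u$ with $\delta_u(y-b)=0$ is unchanged, and this set decides whether $y\in\gamma+b$.
\end{proof}

\begin{notation}
Given a standard problem, $K_0$ denotes a positive number larger than all $\delta_u(b_a)$.
\end{notation}

If there are no special ends and all $K_u\ge K_0$, then (a) and (c) show that truncations of solutions are solutions.

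\section{Floor decomposition}\label{sec:floor}

\subsection{Floor decomposed curves}
Let $P$ be an admissible problem of dimension zero.

\begin{definition}[Stretched configuration]\label{def:stretched}
Choose a general position in which $\hat\gamma_i$ is translated by $(b_i,\theta_i)$, with $\theta_1<\dots<\theta_n$. Replace each $\theta_i$ by $T\theta_i$. The resulting position is general for all but finitely many $T$. For $T\gg0$ we call it \emph{stretched}.
\end{definition}

Each pair of cones in Lemma \ref{lem:general} contributes at most one solution, and this solution depends affinely on $T$. For $T\gg0$ the solutions thus form finitely many affine families $C(T)$. An edge is \emph{long} if its length tends to infinity with $T$. All other bounded edges have constant length. Below, ``bounded'' and $O(1)$ refer to $T\to\infty$.

An end $i\in[n]$ is \emph{active} if it is mapped to the graph part of its condition. The set $S$ of active ends is nonempty, since otherwise $C(T)$ could be moved downwards.

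\begin{notation}\label{not:PS}
For $\emptyset\ne S\subset[n]$ let $P_S$ be the standard problem in $\RR^r$ with degree $(u_a)_{a\in E}$ and the cross-ratios of $P$, in which a mark $a$ carries the cycle $D\gamma_a$ if $a\in[n]\setminus S$ and the cycle $\gamma_a$ otherwise.
\end{notation}

Passing from $P$ to $P_S$ removes one parameter and $\#S$ equations, so $\dim P_S=\#S-1$. If $S$ is the set of active ends of $C(T)$, then the projection $\pi C(T)$ is a solution of $P_S$.

\begin{proposition}\label{prop:decomposed}
Let $C(T)$ be a family of solutions with $k=\#S$ active ends.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The projection of every vertex is independent of $T$.
\item There are exactly $k-1$ long edges. They are vertical and split no cross-ratio.
\item Each component of the complement of the long edges contains exactly one active end $i$. This is the smallest element of $[n]$ on the component, and the vertices of the component have height $T\theta_i+O(1)$.
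\end{enumerate}
\end{proposition}

We call the long edges \emph{elevators} and the components in (3) \emph{floors}.

\begin{proof}
Put $\zeta(y,z)=z-\phi(y)$. Since $\phi(y-b_i)-\phi(y)$ is bounded, $\zeta$ has the value $T\theta_i+O(1)$ at an active end $i$. The slopes of $\zeta$ on curves of degree $\Delta$ are bounded. So the distances in the tree between the vertices of the active ends tend to infinity.

If $k=1$, then $P_S$ has finitely many solutions and (1) is clear. For the proof of (1) let $k\ge2$, so that $C(T)$ has a bounded edge. As the family is affine, it suffices to show that the vertices of $\pi C(T)$ stay bounded. We use two observations.

\begin{enumerate}[label=(\roman*)]
\item\label{o1} Each side of a bounded edge of $C(T)$ contains a mark or two special ends. Otherwise we could change the length of the edge, moving only that side, without affecting any condition. It follows that every vertex lies on a path between two ends that are marks or special. It also follows that each of the three branches at the vertex of a special end contains a mark or a special end.
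\item\label{o2} Consider curves in $\RR^r$ with a fixed number of ends that satisfy the cross-ratio conditions and have all vertices in a fixed bounded set. Their bounded edges that are not free have uniformly bounded length, since such an edge has a nonzero integer direction or splits a cross-ratio. So if $j$ vertices have sufficiently large mutual distances in the tree, there are at least $j-1$ free edges.
\end{enumerate}

\emph{Step 1: the vertices of the special ends stay bounded in $\pi C(T)$.}
Suppose that there are $q\ge1$ special ends. Then we are in case \ref{A} and $S=[n]$. Let $P'$ be obtained from $P_S$ by adding an unconstrained contracted end $a'$ for each special end $a$, and replacing $a$ by $a'$ in the cross-ratios. Then $\dim P'=n-1+q$.

For $K\in[K_0,2K_0]^R$ truncate $\pi C(T)$, keeping the ghost of each special end $a$ as $a'$. By Lemma \ref{lem:trunc} this gives a solution of $P'$, and it satisfies
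\begin{equation}\label{eq:ghost}
\delta_{u_a}(\ev_{a'})=K_{u_a}\quad\text{for all special ends }a.
\end{equation}

Assume that the vertex $x$ of a special end is unbounded in $\pi C(T)$. The ends $1,\dots,n$ have fixed positions in $\RR^r$, so their distances from $x$ in the tree tend to infinity. Their vertices survive the truncation by Lemma \ref{lem:trunc}(b), and $x$ survives by \ref{o1}. Fix a large $T$. By \ref{o2}, all these truncations have at least $n$ free edges.

Shrinking the free edges gives solutions of $P'$ in cones of codimension at least $n$ that still satisfy \eqref{eq:ghost}. By Lemma \ref{lem:general} they lie in a polyhedral set of dimension at most $q-1$. But the $u_a$ are pairwise different, so by \eqref{eq:ghost} a piecewise linear image of this set contains a $q$-dimensional cube. This is a contradiction.

\emph{Step 2: all vertices of $\pi C(T)$ stay bounded.}
By Lemma \ref{lem:general}, only finitely many solutions of $P_S$ lie in cones of codimension at least $k-1$. Choose $\kappa\ge K_0$ larger than all values of the $\delta_u$ at the vertices of these solutions and, using Step 1, at the vertices of the special ends of $\pi C(T)$. Let $C'$ be the truncation of $\pi C(T)$ with all $K_u=\kappa$ and all ghosts forgotten. The special ends are unchanged by Lemma \ref{lem:trunc}(b), so $C'$ is a solution of $P_S$.

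We claim that the vertices of the active ends are still far apart in the tree of $C'$. In case \ref{A} they are the same vertices as before, by Lemma \ref{lem:trunc}(b). In case \ref{B} put $\hat u=(u,\phi(u))$, so that every end of $C(T)$ projecting to $u$ has direction $\hat u$. Subtract $\sum_ug_u\hat u$ from the map of $C(T)$ and give the new ends the directions $\hat u$. The ghosts become contracted, and forgetting them gives a curve of degree $\Delta$ that projects to $C'$. In this operation both $z$ and $\phi(y)$ decrease by $\sum_ug_u\phi(u)$. So $\zeta$ is unchanged at the active ends, and the first paragraph of the proof gives the claim.

By \ref{o2}, $C'$ has at least $k-1$ free edges for large $T$. Shrinking them gives one of the finitely many solutions above. Hence all vertices of $C'$ satisfy $\delta_u<\kappa$ for all $u$.

Now let $x$ be a vertex of $\pi C(T)$, with position $y$. By \ref{o1} it lies on a path between marks or special ends, so it survives as a point of $C'$ with position $\tr_K(y)$. The only non-contracted ends that such a path enters are special ends, and these are unchanged. Thus $x$ is not an interior point of a non-contracted end of $C'$, and $\tr_K(y)$ lies in the convex hull of the vertices of $C'$. Convexity of $\delta_u$ gives $\min(\delta_u(y),\kappa)<\kappa$ for all $u$. So $y$ is bounded, which proves (1).

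\emph{Step 3: proof of \textup{(2)} and \textup{(3)}.}
By (1), a long edge is contracted in $\pi C(T)$. It splits no cross-ratio, because its length eventually exceeds all $|b_\lambda|$. So it is a free edge of $\pi C(T)$, and by Lemma \ref{lem:general} there are at most $\dim P_S=k-1$ of these. On the other hand, any two active ends are separated by a long edge. Hence there are exactly $k-1$ long edges, and each component contains exactly one active end $i$.

The vertices of this component have height $T\theta_i+O(1)$. In particular no long edge is contracted in $\RR^m$. Any other $j\in[n]$ on the component lies on a wall, at height at most $T\theta_j+O(1)$. Therefore $j>i$.
\end{proof}

\subsection{Cutting elevators}

\begin{definition}[Splittings]
Let $Q$ be a standard problem of dimension $k-1$ with degree $(u_a)_{a\in E}$. A \emph{splitting} of $Q$ is a tree $G$ with $k$ vertices and a partition $E=\bigsqcup_vE_v$ indexed by them, such that no edge of $G$ splits a cross-ratio and
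\[
\sum_{a\in E_v}u_a=0,\qquad \#E_v+\val(v)\ge3\qquad\text{for all }v.
\]
\end{definition}

\begin{construction}[Cutting]\label{con:cut}
Let $G$ be a splitting of $Q$. We adapt the cross-ratios as in \cite{Go3}. Given $\lambda$, orient each edge of $G$ towards the side that contains at least three entries. Every vertex has at most one outgoing edge, so there is a unique sink $v$. At most one entry lies behind each edge at $v$. Replace each entry outside $E_v$ by the edge at $v$ behind which it lies, and assign the resulting cross-ratio $\lambda^\to$ to $v$.

Let $Q_v$ be the following standard problem. Its ends are those of $E_v$, with their conditions, and one unconstrained contracted end for each edge at $v$. Its cross-ratios are the $\lambda^\to$ assigned to $v$.

Let $\M_G$ be the space of tuples $(C_v)$ of curves with the degrees of the $Q_v$ such that $\ev_e(C_v)=\ev_e(C_{v'})$ for every edge $e=vv'$. These equations determine the positions of all $C_v$ from the position of one of them. So $\M_G$ is a tropical fan with all weights one, with lattice coordinates given by one position and the edge lengths of the $C_v$. It is also the product of the pull-backs of the diagonals.

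We write $Q_G$ for the problem of imposing the conditions of all $Q_v$ on $\M_G$. Its expected dimension is $\dim Q-(k-1)=0$, and its degree is denoted by $N(Q_G)$. Lemma \ref{lem:general} holds for $\M_G$ with the same proof.
\end{construction}

Joining the $C_v$ by contracted edges of arbitrary lengths gives a curve $C$ with $\CR_\lambda(C)=\CR_{\lambda^\to}(C_v)$. So $(C_v)$ solves $Q_G$ if and only if $C$ solves $Q$.

\subsection{Pushing forward conditions along elevators}
The next lemma generalizes a statement about one-dimensional cycles in $\RR^2$ from \cite[Section 3]{Go3}.

\begin{lemma}\label{lem:push}
Let $X$ be the cycle of a standard problem of dimension $t$ without special ends, and let $e$ be a contracted end. Then the recession fan of $\ev_{e*}X$ is
\[
\sum_{c_1+\dots+c_s=t}\deg(\ev_e^*H^c\cdot X)\,H^{\br-c},
\]
where the sum is restricted to $0\le c\le\br$.
\end{lemma}

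\begin{proof}
The image $W$ of the set of solutions under $\ev_e$ is a polyhedral set of dimension at most $t$ that contains the support of $\ev_{e*}X$. By Lemma \ref{lem:trunc} we have $\tr_K(W)\subset W$ for all $K\in[K_0,2K_0]^R$.

Suppose that the recession fan is not contained in the $t$-skeleton of $\Sigma$. Then $W$ contains a point $y$ with $\delta_u(y)>2K_0$ for at least $t+1$ elements $u$. The points $\tr_K(y)$ form a subset of $W$ of dimension at least $t+1$, which is impossible.

So the recession fan lies in the $t$-skeleton. By balancing, its weight is constant on each $t$-dimensional cone of $\Sigma$. It is therefore a Minkowski weight on $\Sigma$. Its coefficients are found by pairing with the $H^c$, using \ref{I2} and the projection formula.
\end{proof}

Special ends are removed by the following form of the divisor equation. It includes the case where $G$ has a single vertex.

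\begin{lemma}\label{lem:special}
Let $G$ be a splitting of $Q$, and suppose that $E_v$ contains an end $p$ with a point condition. Let $a\in E_v$ have direction $u\in R_j$, and suppose that no other end of direction $u$ is special. Let $Q'$ be obtained by adding to $E_v$ a contracted end $a'$ with the condition $H_j$, and replacing $a$ by $a'$ in the cross-ratios. Then
\[
N(Q'_G)=\nu\,N(Q_G),
\]
where $\nu\ge1$ is the number of ends of direction $u$ in $E_v$.
\end{lemma}

\begin{proof}
Omit the condition on $a'$ from $Q'_G$, and let $X$ be the resulting one-dimensional cycle. Since $H_j$ is the divisor of $\delta_u$, \ref{I3} shows that $N(Q'_G)$ is the weighted sum of the eventual slopes of $\delta_u\circ\ev_{a'}$ on $X$. Consider an unbounded edge of $X$ with nonzero slope, parametrized by $T$. Along it $\delta_u(\ev_{a'})\to\infty$.

Choose $K_u\ge K_0$ such that only finitely many solutions satisfy $\delta_u(\ev_{a'})=K_u$, and let all other $K_{u'}$ be $\infty$. Truncate all curves of the tuple. The matching equations and the cross-ratios are preserved, so for large $T$ we obtain one of these finitely many solutions.

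Forget the ends of direction $u$ in the abstract curve underlying $C_v(T)$. At least three ends remain, namely $p$, $a'$ and an end with direction in $R_j\setminus\{u\}$. The result is not changed by the truncation, so it takes only finitely many values. Hence every long edge of $C_v(T)$ has a side containing at most one end whose direction is not $u$.

Orient the path from $p$ to $a'$ towards $a'$. The direction of a long edge on this path is a negative multiple of $u$ if that side contains $p$, and a positive multiple of $u$ if it contains $a'$. Since $p$ is fixed and $\delta_u(-u)=0$, the second case occurs.

Changing the length of such an edge, or of any bounded edge beyond it, preserves all conditions. As $X$ is one-dimensional, there is no bounded edge beyond it. Since $C_v(T)$ is trivalent, $a'$ is attached to an end $a''$ of direction $u$, and the edge of $X$ consists in sliding $a'$ along $a''$. The slope is $1$.

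Forgetting $a'$ gives a solution of $Q_G$ with the roles of $a$ and $a''$ exchanged. Its multiplicity is the weight of the edge of $X$, because the two matrices of local equations differ by a zero column. Conversely, every such solution gives exactly one such edge. There are $\nu$ choices of $a''$, and each contributes $N(Q_G)$.
\end{proof}

\begin{definition}[Condition flows]
A \emph{condition flow} $c$ on a tree assigns to each edge $e=vv'$ two vectors $c(e,v),c(e,v')\in\NN^s$ with $c(e,v)+c(e,v')=\br$. If the tree is a splitting of $Q$, then $Q_v(c)$ is the problem obtained from $Q_v$ by imposing $H^{c(e,v)}$ on the end $e$, for every edge $e$ at $v$.
\end{definition}

For $s=1$ the two numbers on an edge add up to $m-1$, as in the condition flows of type $m$ introduced in \cite{Go3}.

\begin{proposition}\label{prop:split}
Let $G$ be a splitting of $Q$. Suppose that there are no special ends, or that every $E_v$ contains an end with a point condition. Then
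\[
N(Q_G)=\sum_{c}\ \prod_vN(Q_v(c)),
\]
where $c$ runs over the condition flows on $G$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:special} to a special end $a\in E_v$, once for $G$ and once for each $Q_v(c)$ of dimension zero. The operation preserves dimensions and does not affect the problems at the other vertices. Both sides are therefore multiplied by the same number $\nu\ge1$. Repeating this, we may assume that there are no special ends.

We use induction on the number of vertices, the case of one vertex being trivial. Let $v$ be a leaf with edge $e$. Let $X$ be the cycle of $Q_v$. Let $X'$ be the cycle on $\M_{G-v}$ cut out by the conditions at the other vertices, where $e$ is now an unconstrained contracted end. The space $\M_G$ is obtained by pulling back the diagonal along the two evaluations at $e$. The projection formula, \ref{I2} and Lemma \ref{lem:push} thus give
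\[
N(Q_G)=\deg(\ev_{e*}X\cdot\ev_{e*}X')=\sum_{c}\deg(\ev_e^*H^{c}\cdot X)\,\deg(\ev_e^*H^{\br-c}\cdot X'),
\]
with $c$ as in that lemma. The first factor is the number at $v$ for $c(e,v)=c$, and this number vanishes for all other values of $c(e,v)$. The induction hypothesis applies to the second factor.
\end{proof}

\section{Cross-ratio floor diagrams}\label{sec:diagrams}

Let $P$ be an admissible problem of dimension zero, with the notation of Definition \ref{def:admissible}.

\begin{definition}[Cross-ratio floor diagram]\label{def:diagram}
A \emph{floor graph} for $P$ is a tree $G$ with a partition $E=\bigsqcup_vE_v$ indexed by its vertices, subject to the following rules.
\begin{enumerate}[label=(\arabic*)]
\item Every $E_v$ meets $[n]$. We put $i(v)=\min(E_v\cap[n])$ and order the vertices by $i(v)$.
\item We have $\sum_{a\in E_v}u_a=0$ for every $v$.
\item For an edge $e$ between vertices $v<v'$, let the \emph{weight} $\omega(e)$ be the sum of the $w_a$ over all ends on the side of $e$ that contains $v'$. Then $\omega(e)>0$.
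\item No edge splits a cross-ratio.
\end{enumerate}
A \emph{cross-ratio floor diagram} $\F=(G,c)$ is a floor graph with a condition flow.
\end{definition}

Put $S=\{i(v)\mid v\in G\}$. Then $G$ is a splitting of $P_S$. Only the inequality $\#E_v+\val(v)\ge3$ needs checking, and it is clear if $G$ has one vertex. Otherwise the vectors $\Delta_a$ for $a\in E_v$ and the vectors $(0,\pm\omega(e))$ of the edges at $v$ add up to zero. One of them is nonzero, hence at least two are, and $\Delta_{i(v)}=0$ is a third.

\begin{definition}[Multiplicity]\label{def:mult}
For a vertex $v$ of $\F=(G,c)$ put $\mult(v)=N\bigl((P_S)_v(c)\bigr)$. This is the number of curves in $\RR^{m-1}$ with ends $(u_a)_{a\in E_v}$, and one more contracted end for each edge at $v$, that satisfy
\begin{itemize}
\item the condition $D\gamma_a$ for each $a\in E_v\cap[n]$ other than $i(v)$,
\item the condition $\gamma_a$ for every other mark $a\in E_v$,
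\item the condition $H^{c(e,v)}$ for each edge $e$ at $v$, and
\item the adapted cross-ratios $\lambda^\to$ assigned to $v$.
\end{itemize}
We define
\[
\mult(\F)=\prod_e\omega(e)\prod_v\mult(v),\qquad N^{\floor}(P)=\sum_\F\mult(\F).
\]
\end{definition}

\begin{remark}
In case \ref{A} we have $D\gamma_i=0$ for $i\in[n]$, so only diagrams with one point at each vertex contribute. If $s=1$, at most one flow on a floor graph gives all vertex problems dimension zero, as one sees by starting at the leaves. For the problems of \cite{Go3} we recover Goldner's diagrams, with vertex multiplicities written as counts of plane curves. The special role of the extreme condition $i(v)$ on each floor goes back to \cite{BM1}.
\end{remark}

\begin{example}
Let $m=4$. Take two ends in each of the directions $-e_1,-e_2,-e_3,(1,1,1,1)$, and contracted ends $1,2$ with point conditions. Add vertical ends $3,4,5$ with $(w_3,w_4,w_5)=(-2,-1,1)$ and tangency conditions $H^2,H,H^2$. Impose the cross-ratio $(12|34)$.

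A contributing diagram has two vertices, and by rule (4) the ends $3$ and $4$ lie at the same one. A vertex all of whose ends are marks would contain a vertical end. Its multiplicity would vanish, because a general line or plane misses a given point. So both floors project to lines in $\RR^3$, and there are $2^4$ ways to distribute the non-vertical ends. Rule (3) leaves two possibilities for the marks:
\[
\begin{array}{c|c|c|c|c}
\text{marks at }v_1&\text{marks at }v_2&\omega(e)&c(e,v_1)&c(e,v_2)\\\hline
1,3,4&2,5&2&1&2\\
1,3,4,5&2&1&0&3
\end{array}
\]
Each of the four counts of lines equals one. Hence $N^{\floor}(P)=2^4(2+1)=48$.
\end{example}

\section{Counting tropical curves using cross-ratio floor diagrams}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $m\ge1$, and let $P$ be an admissible problem of dimension zero in $\RR^m$. Then
\[
N(P)=N^{\floor}(P).
\]
\end{theorem}

\begin{proof}
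Put the conditions in stretched position. By Proposition \ref{prop:decomposed}, the floors and elevators of a family $C(T)$ form a floor graph $G$, and its set of active ends is $S=\{i(v)\}$. Here rule (2) holds because elevators are vertical. Rule (3) holds because, by balancing, an elevator from $v$ to $v'>v$ has direction $(0,\omega(e))$. Cutting the elevators and projecting the floors gives a solution of $(P_S)_G$ that is independent of $T$.

Conversely, let $G$ be a floor graph and let $(C_v)$ be one of the finitely many solutions of $(P_S)_G$. Join the $C_v$ by edges of unknown lengths $\ell_e$. The result lifts to a curve of degree $\Delta$, uniquely once the height $z_0$ of the end $1$ is chosen. We require that each end $i(v)$ lies on the graph part of its condition. For the end $1$ this determines $z_0$. For an edge $e$ between $v<v'$, the difference of the equations for $i(v')$ and $i(v)$ has the form
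\begin{equation}\label{eq:length}
\omega(e)\,\ell_e=T(\theta_{i(v')}-\theta_{i(v)})+\text{a term depending only on }(C_v)\text{ and }b.
\end{equation}
So there is a unique solution $(z_0,\ell_e)$, and all $\ell_e$ tend to infinity with $T$.

An end $j\in E_v\cap[n]$ other than $i(v)$ projects into $D\gamma_j+b_j$ and has height $T\theta_{i(v)}+O(1)$. Since $\theta_j>\theta_{i(v)}$, it lies on a wall of its condition for large $T$. The tangency and cross-ratio conditions hold by construction. We have thus obtained a bijection between the families with floor graph $G$ and the solutions of $(P_S)_G$.

We compare multiplicities. Corresponding facets of the conditions have equal weights. As lattice coordinates at $C(T)$ use $z_0$, the $\ell_e$, and the coordinates of $\M_G$. The local equations are those of $(P_S)_G$, which do not involve $z_0$ or the $\ell_e$, together with the height equations of the active ends. So the matrix is block triangular. Since $G$ is a tree, taking differences along its edges is a unimodular operation on the height equations. By \eqref{eq:length}, their block in the columns $z_0,\ell_e$ has determinant $\pm\prod_e\omega(e)$. Therefore
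\[
N(P)=\sum_G\ \prod_e\omega(e)\cdot N\bigl((P_S)_G\bigr).
\]
In case \ref{A} every vertex carries a point condition, and in case \ref{B} there are no special ends. So Proposition \ref{prop:split} applies to every $G$, and it turns the right-hand side into $N^{\floor}(P)$.
\end{proof}

The number $N(Q)$ of a problem in $\RR^0$ that consists of cross-ratios only is called a \emph{cross-ratio degree} \cite{Si}. These are the cross-ratio multiplicities of \cite{Go1}, where they are computed by counting trivalent trees.

\begin{corollary}\label{cor:iterate}
Applying Theorem \ref{thm:main} in the dimensions $m,m-1,\dots,1$ computes $N(P)$ for every admissible $P$. It expresses $N(P)$ as a combination of products of cross-ratio degrees with explicit positive coefficients. If $P$ has no special ends, these coefficients are products of edge weights and of coefficients of the standard cycles that occur.
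\end{corollary}

\begin{proof}
Each vertex multiplicity is the number of a standard problem in $\RR^r$. Special ends occur only in case \ref{A}, where Lemma \ref{lem:special} removes them at the cost of dividing by the numbers $\nu$. By linearity we may then assume that all conditions are of the form $H^c$. It suffices to show that for $r\ge1$ such a problem is admissible in $\RR^{r-1}\times\RR$ or has number zero.

Project along the last coordinate of the last factor $\RR^{r_s}$. The nonzero projections of the elements of $R$ form a multiprojective set. Let $\phi$ be the maximum of $0$ and the other coordinates of the last factor. Then $w_a=\phi(u_a)$ for all ends with nonzero projection.

If $c_s=0$, then $H^c$ is the preimage of a standard cycle. If $c_s\ge1$, then $H^c=\hat\gamma$ as in Example \ref{ex:Pm}, where $\gamma$ is obtained by lowering $c_s$ by one. So the problem satisfies \ref{B} if some condition has $c_s\ge1$. Otherwise it is invariant under vertical translations, and its number is zero.
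\end{proof}

\begin{corollary}\label{cor:alg}
Let $m\ge2$ and $d\ge1$. Consider $n$ points and $l$ cross-ratios among them, with $(m-1)n+l=(m+1)d+m-3$, and let $P$ be the problem of Theorem \ref{thm:tyomkin}. Then the number of rational curves of degree $d$ in $\PP^m_{\mathbb C}$ through $n$ general points with general values of the cross-ratios is
\[
(d!)^{-(m+1)}\,N^{\floor}(P).
\]
\end{corollary}

\begin{proof}
Since the points are general, the curves are transverse to the coordinate hyperplanes. Each curve therefore has $(d!)^{m+1}$ labellings. Now apply Theorems \ref{thm:tyomkin} and \ref{thm:main}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

In this section $r\ge1$, and $R\subset\ZZ^r\setminus\{0\}$ is any finite set that generates $\ZZ^r$ as a monoid. The projected directions of a degree add up to zero, so for them this only means that we work in the lattice they generate.

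We first need tangency conditions adapted to $R$. There is a fan curve with positive weights whose rays are spanned by the elements of $R$. Let $W_R$ be the push-forward of its $(r-1)$-st cartesian power under addition. This hypersurface has positive weights, and it is the union of the cones spanned by $r-1$ independent elements of $R$. If $R$ is multiprojective, then $W_R$ is a standard cycle.

\begin{definition}[Two-point problems]
A \emph{two-point problem over $R$} is a problem $Q$ of dimension one in $\RR^r$ with directions $u_a\in R\cup\{0\}$ and the following conditions: points for two contracted ends $1,2$, the cycle $W_R$ for every other contracted end, and cross-ratios.

Let $\Omega$ be the space of $w\in\RR^E$ with $w_1=w_2=0$ and $\sum_aw_a=0$. An integer point $w\in\Omega$ defines a problem $Q(w)$ of dimension zero in $\RR^m$, with degree $(u_a,w_a)_{a\in E}$, two point conditions, tangency conditions $W_R$, and the same cross-ratios.

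For $I\subset E$ put $w_I=\sum_{a\in I}w_a$. The nonzero linear forms $w_I$ cut $\Omega$ into open \emph{chambers}. We call $Q$ \emph{tame} if $N(Q(w))$ is given by a polynomial in $w$ on each chamber.
\end{definition}

The weights of a floor diagram are of the form $w_I$, and the set of diagrams depends only on the signs of the $w_I$ (compare \cite{AB}). So $Q$ is tame whenever $N(Q(w))$ is a sum over floor diagrams whose multiplicities are polynomials in the weights, with coefficients depending only on the projected data. If $Q$ is not tame, no choice of such multiplicities gives a floor diagram formula.

\begin{theorem}\label{thm:sharp}
Let $R$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All two-point problems over $R$ whose cross-ratio entries are contracted ends are tame if and only if $R$ is multiprojective.
\item If $R$ is multiprojective, there is a two-point problem that is not tame in which just two non-contracted ends are entries. These two ends have the same direction.
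\end{enumerate}
Moreover, floor decomposition fails for the counterexamples constructed in \textup{(a)} and \textup{(b)}: however the $w_a$ with $u_a\ne0$ are prescribed, the others can be chosen so that $Q(w)$ has a solution with a long non-vertical edge in some stretched configuration.
\end{theorem}

In particular, two parallel ends in the cross-ratios destroy floor decomposition already for the degrees $\Delta^m_d(\alpha,\beta)$.

\begin{proof}
The ``if'' in (a) follows from case \ref{A} of Theorem \ref{thm:main}. We describe a general construction of problems that are not tame, and then carry it out in three cases.

\emph{Step 1: the count as a convex function.}
Let $X$ be the cycle of a two-point problem $Q$. The difference between the heights of the ends $2$ and $1$ is a function on $X$ that depends linearly on $w$. Let $\psi_\rho(w)$ be its slope on an unbounded edge $\rho$ of $X$, and let $m_\rho>0$ be the weight of $\rho$. One of the two height conditions fixes the vertical translation, and the other prescribes this difference. By \ref{I3},
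\begin{equation}\label{eq:convex}
N(Q(w))=\sum_\rho m_\rho\max(\psi_\rho(w),0).
\end{equation}
Suppose that some $\psi_\rho$ is not a multiple of any $w_I$. Then the hyperplane $\psi_\rho=0$ meets a chamber. All summands of \eqref{eq:convex} are convex, so the corner along this hyperplane cannot cancel. The right-hand side is thus given by different linear forms on two open subcones of the chamber. The integer points of an open cone are Zariski dense, so $Q$ is not tame.

\emph{Step 2: the construction.}
Take a path with vertices $x_0,\dots,x_L$. Attach the contracted ends $1$ and $2$ to $x_0$ and $x_L$. Attach to each $x_k$ an end $a_k$ with direction in $R$, such that these directions add up to zero. The edge $f_k$ from $x_{k-1}$ to $x_k$ then has direction
\[
\eta_k=-(u_{a_0}+\dots+u_{a_{k-1}}).
\]
Since $R$ generates $\ZZ^r$ as a monoid, we can pass from any edge direction to any other by inserting suitable ends. So we may prescribe any finite pieces of the sequence $(\eta_k)$ in which consecutive terms satisfy $\eta_k-\eta_{k+1}\in R$.

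We will select $r+1$ \emph{loose} edges, other than $f_1$ and $f_L$, whose directions span $\RR^r$. Their unique relation will have the form $\sum_k\xi_k\eta_k=0$ with all $\xi_k\ge0$. At least two $\xi_k$ will be positive, one of them with $\eta_k\ne0$. Put $\xi_k=0$ for the other edges, and let $y_k=\sum_{j\le k}\xi_j\eta_j$. We will also arrange the following for each $x_k$ that is adjacent to an edge of the path which is not loose:
\begin{equation}\label{eq:marker}
y_k\text{ lies in the cone spanned by a set }J_k\subset R\text{ such that }J_k\sqcup\{u_{a_k}\}\text{ is a basis of }\RR^r.
\end{equation}
This is automatic if $y_k=0$.

For each such $k$ attach a contracted end $a_k'$ to the end $a_k$, and impose $W_R$ on it. Choose a facet of $W_R$ that contains $y_k$ and lies in the cone of $J_k$. For each edge $f_k$ that is not loose, impose the cross-ratio $(1\,a'_{k-1}|a'_k\,2)$, which measures the length of $f_k$. Together with the two point conditions, this defines a problem $Q$, a maximal cone $\sigma$ of the moduli space, and a facet $\tau$ of $Z$.

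Consider the local equations. The end $1$ fixes the position of the curve, and the cross-ratios fix the lengths of the $f_k$ that are not loose. The end $2$ imposes $r$ independent equations on the $r+1$ loose lengths. By \eqref{eq:marker}, the condition on $a'_k$ determines its distance from $x_k$. So $V_\sigma\to V/V_\tau$ is surjective with one-dimensional kernel. The kernel is spanned by the vector $\xi\in\sigma$ that increases the length of each $f_k$ by $\xi_k$ and fixes the end $1$ and all other lengths. It moves $a'_k$ by $y_k$, so $F(\xi)\in\tau$.

By surjectivity, the positions $b$ for which an interior point of $\sigma$ is mapped to the interior of $\tau+b$ form a nonempty open set. Choose a general $b$ in this set. Then $Q$ is a two-point problem whose cycle has an unbounded edge $\rho$ in direction $\xi$. Up to a positive factor,
\[
\psi_\rho(w)=\sum_{a\ne1,2}t_aw_a,\qquad\text{where }t_{a_k}=t_{a'_k}=\sum_{j\le k}\xi_j.
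\]
The $t_a$ take at least three values. A linear form on $\Omega$ determines such coefficients up to adding a constant, so $\psi_\rho$ is not a multiple of any $w_I$. By Step 1, $Q$ is not tame.

Moreover $t_{a'_0}<t_{a'_L}$, so we can achieve $\psi_\rho(w)>0$ by changing only $w_{a'_0}$ and $w_{a'_L}$. Then $\rho$ gives a solution of $Q(w)$ for every large difference of the two heights. Its edges with $\xi_k>0$ are long, and one of them is not vertical. This gives the last assertion of the theorem.

\emph{Step 3: some basis $u_1,\dots,u_r\in R$ of $\RR^r$ is not a lattice basis.}
After reordering, there is a nonzero lattice point $\eta=\sum_i\mu_iu_i$ with $1>\mu_1\ge\dots\ge\mu_r\ge0$. Put $\mu_0=1$ and $\mu_{r+1}=0$. Take as loose edges $r+1$ consecutive edges with directions $\eta-u_1-\dots-u_j$ for $j=0,\dots,r$. They span $\RR^r$, and
\[
\sum_{j=0}^r(\mu_j-\mu_{j+1})(\eta-u_1-\dots-u_j)=0.
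\]
The coefficients are nonnegative with sum one, and the first lies strictly between $0$ and $1$. Every vertex adjacent to an edge that is not loose has $y_k=0$. So Step 2 applies.

\emph{Step 4: every basis in $R$ is a lattice basis, but $R$ is not multiprojective.}
Consider a circuit of $R$, that is, a minimal dependent subset. Each of its elements is an integer combination of the others, so its relation has coefficients $\pm1$.

We claim that in some circuit both signs occur. Suppose not, so that every circuit adds up to zero. If two different circuits $I,I'$ met, we would have the relation $\sum_{u\in I\setminus I'}u-\sum_{u\in I'\setminus I}u=0$. Every nonzero relation contains a circuit whose signs agree with its own. That circuit would lie in $I\setminus I'$ or in $I'\setminus I$, and both sets are independent. So the circuits are pairwise disjoint. They cover $R$, because they span all relations and there is a relation with all coefficients positive. Thus $R$ is partitioned into sets with sum zero, and these generate all relations. This means that $R$ is multiprojective, contrary to our assumption.

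Hence there is a circuit $I\sqcup J$ with $I,J\neq\emptyset$ and
\[
\eta:=\sum_{u\in I}u=\sum_{u\in J}u\ne0.
\]
Since the elements of $R$ are distinct, we may assume $\#I\ge2$. Let the path contain an edge of direction $\eta$, followed by two ends of direction $u$ for each $u\in I$, followed by an edge of direction $-\eta$. These two edges are loose, with $\xi_k=1$. Further along the path choose $r-1$ loose edges that complete $\eta$ to a basis, with $\xi_k=0$.

The vertices between the first two loose edges have $y_k=\eta$, and all others have $y_k=0$. For $u\in I$ the set $J\cup\{u\}$ is a proper subset of the circuit, so it extends to a basis in $R$. As $\eta$ lies in the cone of $J$, condition \eqref{eq:marker} holds. So Step 2 applies, and (a) is proved.

\emph{Step 5: $R$ is multiprojective.}
Choose $u\in R$. Let the path contain an edge of direction $u$, followed by two ends of direction $u$, followed by an edge of direction $-u$. Choose the loose edges and $\xi$ as in Step 4. Attach no contracted ends to these two ends, and use the two ends themselves as entries of the cross-ratios. Then \eqref{eq:marker} is not needed for them, and all other vertices have $y_k=0$. The rest of Step 2 is unchanged, which proves (b).
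\end{proof}

\end{document}
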